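# Asymptotic Analysis of Slip Flow in Bounded Domains: Validity at Second Order and Breakdown at Third Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady linearized Boltzmann equation for hard spheres with diffuse reflection in a smooth bounded 3D domain, convex or not. We prove Sone's second-order slip and jump conditions, curvature terms included: as the Knudsen number $\epsilon\to0$, they determine the solution away from the wall up to $O(\epsilon^3)$. We also prove that the theory has no continuation of the same form. Already for concentric spheres, the third-order temperature jump is not a polynomial in the curvature.

The obstacle is the grazing singularity of the Knudsen layer. The proof uses (1) a decomposition of the layer into a regular and a singular part, with geometric correction of the singular part, adapted from L. Wu's work on neutron transport; (2) a weighted remainder estimate; (3) a reciprocity argument that avoids higher-order layers.

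# 1 Introduction

## 1.1 Problem Presentation

Let $\Omega\subset\mathbb R^3$ be bounded and connected, with $\partial\Omega\in C^\infty$ and **inward** unit normal $n$. For $v\in\mathbb R^3$ put
$$\mu=(2\pi)^{-3/2}\mathrm e^{-|v|^2/2},\qquad \langle f\rangle=\int f\mu\,dv,\qquad e=\tfrac12(|v|^2-5),\qquad \xi=v\cdot n .$$
Let $\mathbf 1_\pm$ be the indicator of $\{\pm\xi>0\}$. The boundary $\partial\Omega\times\mathbb R^3$ consists of the incoming part $\gamma_-=\{\xi>0\}$, the outgoing part $\{\xi<0\}$ and the grazing set $\{\xi=0\}$.

The perturbation $f^\epsilon$ of a gas with distribution $\mu(1+f^\epsilon)$ satisfies
$$\begin{cases}\mathcal Lf^\epsilon:=\epsilon v\cdot\nabla_xf^\epsilon+Lf^\epsilon=0&\text{in }\Omega\times\mathbb R^3,\\ \mathcal Bf^\epsilon=g:=\mathcal B(u_w\cdot v+\theta_we)&\text{on }\gamma_-.\end{cases}\tag{1.1}$$
The wall velocity $u_w$ and the wall temperature $\theta_w$ are smooth, with $u_w\cdot n=0$. The operators are
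$$\mathcal Bf=f-P_\gamma f,\qquad P_\gamma f=\sqrt{2\pi}\,\langle\mathbf 1_-|\xi|f\rangle,$$
$$Lf=\frac1{4\pi}\int_{\mathbb R^3}\int_{\mathbb S^2}|v-v_*|\mu(v_*)\big(f(v)+f(v_*)-f(v')-f(v_*')\big)\,d\varsigma\,dv_*,$$
where $v',v_*'=\frac12(v+v_*\pm|v-v_*|\varsigma)$. The question is to what order $f^\epsilon$ is described by fluid equations with slip conditions.

## 1.2 Background and Methods

### 1.2.1 Classical Approach

Sone's slip flow theory [14, 15] expands $f^\epsilon$ into Stokes flows and flat Knudsen layers up to order $\epsilon^2$. Shear slip, temperature jump and thermal creep appear at order $\epsilon$. Curvature and thermal stress slip first appear at order $\epsilon^2$. Takata and Hattori [17] computed the second-order coefficients for hard spheres from symmetry relations.

This theory is formal. On a curved wall, the second-order layer is forced by a velocity derivative of the first-order layer, and it diverges at the grazing set [12]. The underlying singularity is studied in [3], and the sublayer it creates near a convex body in [16]. For neutron transport, Wu and Guo [19] showed that the same singularity invalidates the classical $L^\infty$ expansion.

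### 1.2.2 Rigorous Results

The leading-order steady limit was proved by Esposito, Guo, Kim and Marra [7]. Wu and Ouyang [20] proved it in $L^\infty$ in convex domains, and Ouyang and Wu [13] treated in-flow data in general domains with $L^2$ error $O(\epsilon^{1/2})$. First-order slip effects were justified in a slab in [5], and in the ghost-effect regime in [8]. These works treat the nonlinear equation. We know of no proof of a second-order slip condition on a curved wall, even for (1.1), which is the equation for which Sone derived these conditions.

### 1.2.3 Decomposition and Geometric Correction

For neutron transport in convex domains, Wu [18] splits the boundary layer into a regular part, which can be differentiated, and a singular part, which is small because it lives near the grazing set. Both parts solve a Milne problem with geometric correction, whose regularity theory needs convexity.

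We take over this idea with one change. We split the *flat* layer so that the singular part is an explicit free-streaming term, and we correct only that term. Convexity is then unnecessary.

### 1.2.4 Reciprocity

The corrected expansion has an error $O(\epsilon^{5/2})$ in a weighted energy norm. The test functions used to prove this, and the use of Hardy's inequality, come from [6, 11, 13]. We then pair the error with a second expansion through the symmetric form of Cercignani's variational principle [2]. As in the Aubin–Nitsche argument, the two errors multiply. The leading remaining term vanishes under the second-order slip conditions. At the next order, molecules that fly from wall to wall along short chords contribute a term that depends on the sign of the curvature.

## 1.3 Main Theorem

Let $P$ be the orthogonal projection in $L^2(\mu\,dv)$ onto $\ker L=\operatorname{span}\{1,v,e\}$, and let $T=-L^{-1}(I-P)\,v\cdot\nabla_x$. Put $A=v\otimes v-\frac13|v|^2I$, $B=ve$, $\hat A=L^{-1}A$ and $\hat B=L^{-1}B$. The constants $\gamma_1,\gamma_2>0$ are defined by
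$$\langle A_{ij}\hat A_{kl}\rangle=\gamma_1(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}),\qquad\langle B_i\hat B_j\rangle=\gamma_2\delta_{ij}.$$
The fluid equations are
$$\nabla\cdot u=0,\qquad\gamma_1\Delta u=\nabla p,\qquad\Delta\theta=0.\tag{1.2}$$
Near $\partial\Omega$, let $d$ be the distance to the boundary, $n=\nabla d$ and $H=\nabla^2d$. The subscript $\parallel$ denotes the tangential part of a vector.

We write $X=(D,G)$ for a pair consisting of a symmetric traceless matrix and a vector. The *gradient pair* of $(u,\theta)$ is $\big(\frac12(\nabla u+\nabla u^T),\nabla\theta\big)$. The first-order slip is
$$\mathbf u[X]=(\alpha_1Dn+\alpha_2G)_\parallel,\qquad\vartheta[X]=\beta_1G\cdot n+\beta_2\,n\cdot Dn.\tag{1.3}$$

### 1.3.1 Second Order

**Theorem 1.1 (Second-Order Slip).** *There are constants $\alpha_i,\beta_i,a_i,b_i,c_i$, depending only on $L$, with the following property. For $j=0,1,2$, let $(u_j,p_j,\theta_j)$ solve (1.2), with gradient pair $X_j=(D_j,\nabla\theta_j)$ and boundary values*
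$$(u_0,\theta_0)=(u_w,\theta_w),\quad(u_1,\theta_1)=(\mathbf u[X_0],\vartheta[X_0]),\quad(u_2,\theta_2)=(\mathbf u[X_1]+\bar u,\ \vartheta[X_1]+\bar\theta),\tag{1.4}$$
*where*
$$\begin{aligned}\bar u_\parallel={}&\big(a_1\partial_n^2u_0+a_2\Delta u_0+a_3(\partial_nD_0)n+a_4(\operatorname{tr}H)D_0n+a_5HD_0n\\&\quad+a_6\partial_n\nabla\theta_0+a_7(\operatorname{tr}H)\nabla\theta_0+a_8H\nabla\theta_0\big)_\parallel,\\ \bar u\cdot n={}&\operatorname{div}_{\partial\Omega}(b_1D_0n+b_2\nabla\theta_0)_\parallel,\\ \bar\theta={}&c_1n\cdot\partial_n^2u_0+c_2n\cdot\Delta u_0+c_3(\operatorname{tr}H)n\cdot D_0n+c_4H:D_0+c_5\partial_n^2\theta_0+c_6(\operatorname{tr}H)\partial_n\theta_0.\end{aligned}\tag{1.5}$$
*Put $f_0=u_0\cdot v+\theta_0e$, and $f_j=p_{j-1}+u_j\cdot v+\theta_je+Tf_{j-1}$ for $j=1,2$. Let $0<\epsilon\le\frac12$. The solution of (1.1) is unique up to a constant. For a suitable choice of this constant and every $\Omega'\Subset\Omega$,*
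$$\|f^\epsilon-f_0-\epsilon f_1-\epsilon^2f_2\|_{L^2(\Omega'\times\mathbb R^3;\,\mu)}\le C(\Omega')\,\epsilon^3.\tag{1.6}$$
*With the flat Knudsen layer $\Phi[\zeta X_0]$ of Section 2.1.2, we also have*
$$\|f^\epsilon-f_0-\epsilon f_1-\epsilon^2f_2-\epsilon\Phi[\zeta X_0]\|_{L^2(\Omega\times\mathbb R^3;\,\mu)}\le C\epsilon^{5/2}|\ln\epsilon|^{1/2}.\tag{1.7}$$

**Remark 1.2.** Suppose that $u_w=0$ and that $\theta_w$ is constant on each component of $\partial\Omega$. Then $u_0=u_1=0$, and $\langle vf^\epsilon\rangle=\epsilon^2u_2+O(\epsilon^3)$ in $L^2(\Omega')$, where $u_2=(\alpha_2\beta_1+a_6)(\partial_n\nabla\theta_0)_\parallel$ on $\partial\Omega$. This derives Sone's thermal stress slip flow.

### 1.3.2 Third Order

**Theorem 1.3 (Breakdown at Third Order).** *Let $\Omega=\{r_1<|x|<r_2\}$ and $u_w=0$. Let $\theta_w$ be constant on each sphere, with difference $\Delta_w=\theta_w(r_1)-\theta_w(r_2)\ne0$. Let $Q^\epsilon=\int_{|x|=r_1}\langle\xi ef^\epsilon\rangle$ be the heat flow. There are constants $\lambda_1,\lambda_2,\lambda_3$ and $\lambda_*>0$, depending only on $L$, such that*
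$$\begin{aligned}\frac{4\pi\gamma_2\epsilon\Delta_w}{Q^\epsilon}={}&\frac1{r_1}-\frac1{r_2}+\epsilon\lambda_1\Big(\frac1{r_1^2}+\frac1{r_2^2}\Big)+\epsilon^2\lambda_2\Big(\frac1{r_1^3}-\frac1{r_2^3}\Big)\\&+\epsilon^3\lambda_3\Big(\frac1{r_1^4}+\frac1{r_2^4}\Big)+\epsilon^3\frac{\lambda_*}{r_2^4}+o(\epsilon^3).\end{aligned}\tag{1.8}$$

**Remark 1.4.** Consider a third-order law of the type (1.4)–(1.5): local, isotropic, dimensionally homogeneous, and polynomial in $H$ and its derivatives. In the shell it reduces to
$$\theta-\theta_w=(\epsilon\lambda_1+\epsilon^2\lambda_2k+\epsilon^3\lambda_3k^2)\,\partial_n\theta,$$
where $k=1/r_1$ or $-1/r_2$ is the signed curvature. This yields (1.8) with $\lambda_*=0$, so no such law is correct. Related curvature corrections for one-speed neutrons were computed by Davison [4].

**Remark 1.5.** Both theorems concern the linearized equation. We do not claim a pointwise description of the second-order Knudsen layer.

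## 1.4 Notation and Convention

Constants in $\lesssim$ and $O(\cdot)$ may depend on $\Omega$ and the wall data, but not on $\epsilon$. The small constant $c>0$ may be decreased from line to line.

We extend $d$ to a smooth function on $\mathbb R^3$ with bounded derivatives, positive in $\Omega$ and negative outside $\overline\Omega$. The *collar* is a fixed neighborhood of $\partial\Omega$ in $\Omega$ in which $x=y+d\,n(y)$ with $y\in\partial\Omega$. The cutoff $\zeta$ is a function of the distance, supported in the collar and equal to $1$ near $\partial\Omega$. Put
$$\eta=d/\epsilon,\qquad\omega=(1+\eta)^{-1},\qquad\kappa=v\cdot Hv.$$
The trace theorem on the surfaces parallel to $\partial\Omega$ gives
$$\sup_t\|V(\cdot+tn)\|_{L^2(\partial\Omega)}\lesssim\|V\|_{H^1},\qquad\|\omega V\|_{L^2}\lesssim\epsilon^{1/2}\|V\|_{H^1}.\tag{1.9}$$

We write $Pf=p_f+u_f\cdot v+\theta_fe$, $f^\perp=f-Pf$, $\check f(v)=f(-v)$ and $[f,h]=\langle f\check h\rangle$. The norm $\|\cdot\|$ is that of $L^2(\Omega\times\mathbb R^3;\mu)$. Also $\|f\|_\nu=\|\nu^{1/2}f\|$ and $|f|_\gamma^2=\int_{\partial\Omega}\langle|\xi|f^2\rangle$, and $|f|_{\gamma_-}$ is defined likewise. Splitting the integral at $\xi=0$ gives, on $\partial\Omega$,
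$$\langle\xi f\check h\rangle=\big\langle\mathbf 1_+\xi\,\big((\mathcal Bf)\check h-\check f\,\mathcal Bh\big)\big\rangle.\tag{1.10}$$

We use the following facts on hard spheres [10, Chapter 3]. One has $\langle fLf\rangle\gtrsim\langle\nu|f^\perp|^2\rangle$ and $L=\nu-K$. Here $\nu=|v|+O(1)$ is smooth and positive, with bounded gradient, and $K=K_2-K_1$ with
$$K_1f=\int|v-v_*|\mu(v_*)f(v_*)\,dv_*,\qquad K_2f=\frac1{2\pi}\iint|v-v_*|\mu(v_*)f(v')\,d\varsigma\,dv_*.$$
The explicit kernels $k_i$ of $\mu^{1/2}K_i\mu^{-1/2}$ satisfy
$$k_i\lesssim|v-v_*|^{-1}\mathrm e^{-c|v-v_*|^2},\qquad|\nabla_vk_i|\lesssim\nu(v)|v-v_*|^{-2}\mathrm e^{-c|v-v_*|^2}.$$

We write $f\prec h$ if $|f|\le C_m\nu^{-m}\mu^{-1/2}h$ for every $m$. Polynomials in $v$ are $\prec1$, and polynomial factors do not affect this relation. The kernel bounds give
$$|Kf|\lesssim\mu^{-1/2}\langle f^2\rangle^{1/2},\qquad f\prec1\ \Rightarrow\ \nabla_vKf\prec1.\tag{1.11}$$
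Integrating first over planes orthogonal to $n$, they also give
$$|f|\le\nu^{-m}\mu^{-1/2}h(\xi)\ \Rightarrow\ |K_if|\le C_m\nu^{-m}\mu^{-1/2}\|h\|_{L^1(\mathbb R)+L^\infty(\mathbb R)}.\tag{1.12}$$
Iterating $\nu L^{-1}f=f+KL^{-1}f$ shows that $L^{-1}$ preserves the property $\prec1$, and that $\nabla_v\hat A,\nabla_v\hat B\prec1$.

Let $\mathcal W$ be the space of $f$ with $\|f\|_\nu+\|\nu^{-1/2}v\cdot\nabla f\|+|f|_\gamma<\infty$. Since $\langle\mathbf 1_+\xi g\rangle=0$, the $L^2$ theory of [6] gives, for each $\epsilon>0$, a solution $f^\epsilon\in\mathcal W$ of (1.1), unique up to a constant. We also use the standard global and local estimates for the Laplace, Lamé and Stokes systems, and the solvability of the divergence equation in $H^1_0$. For the last two see [9].

Chapter 2 proves Theorem 1.1 and Chapter 3 proves Theorem 1.3. Both rely on Chapter 4, which treats the Milne problem.

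# 2 Second-Order Slip in General Domains

## 2.1 Asymptotic Expansions

### 2.1.1 Interior Expansion

Put $\Lambda[X]=\hat A:D+\hat B\cdot G$. For arbitrary smooth fields, the moments of $v\cdot\nabla(p+u\cdot v+\theta e-\Lambda[X])$ against $1$, $v$ and $e$ are
$$\nabla\cdot u,\qquad\nabla p-2\gamma_1\nabla\cdot D,\qquad-\gamma_2\nabla\cdot G.\tag{2.1}$$
For a smooth solution of (1.2) with gradient pair $X$, define
$$h_0=u\cdot v+\theta e,\quad h_1=p+Th_0=p-\Lambda[X],\quad h_j=T^jh_0\ \ (j\ge2),\quad\mathcal H[u,p,\theta]=\sum_{j=0}^5\epsilon^jh_j.$$

**Lemma 2.1.** *We have $\mathcal L\mathcal H=\epsilon^6v\cdot\nabla h_5\prec\epsilon^6$. If $u=0$, then $\langle B\mathcal H\rangle=-\epsilon\gamma_2\nabla\theta$.*

*Proof.* Since $Tp=0$, we have $Lh_{j+1}+v\cdot\nabla h_j=P(v\cdot\nabla h_j)$. This vanishes for $j=0,1$ by (2.1).

For $j\ge2$, the moments of $v\cdot\nabla h_j$ are scalar or vector operators in $(u,\theta)$ with constant coefficients. They are $O(3)$-equivariant and homogeneous of order $j+1\ge3$. Hence they are combinations of $\Delta^l\theta$, $\nabla\Delta^l\theta$ and $\Delta^{l+1}u$ with $l\ge1$, and of derivatives of $\nabla\cdot u$. All of these vanish by (1.2). For the same reason, $\langle Bh_j\rangle=0$ when $u=0$ and $j\ge2$. ∎

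### 2.1.2 Boundary Layer Expansion

For a unit vector $n$ and a pair $X$, Theorem 4.1 gives a unique decaying function $\Phi(\eta,n,v)[X]$ and a unique $M[X]\in\ker L$ such that
$$\xi\partial_\eta\Phi+L\Phi=0,\qquad\Phi|_{\eta=0}=\Lambda[X]-M[X]\ \text{ for }\xi>0,\qquad\langle\xi M[X]\rangle=0.\tag{2.2}$$
Both are linear in $X$ and $O(3)$-equivariant. Thus $M[X]=\mathrm{const}+\mathbf u[X]\cdot v+\vartheta[X]e$, where $\mathbf u$ and $\vartheta$ have the form (1.3). This defines $\alpha_i$ and $\beta_i$.

For $N\in\ker L$, the flux $\langle\xi N\Phi\rangle$ is constant in $\eta$, hence zero. The function $M-\Lambda+\Phi|_{\eta=0}$ therefore has zero mass flux, and it vanishes for $\xi>0$. So
$$\mathcal B\big(\mathbf u[X]\cdot v+\vartheta[X]e-\Lambda[X]+\Phi[X]|_{\eta=0}\big)=0.\tag{2.3}$$

In the collar we take $\eta=d(x)/\epsilon$ and $n=n(x)$. Let $\mathcal D$ denote $v\cdot\nabla_x$ at fixed $\eta$, so that $\epsilon v\cdot\nabla_x=\xi\partial_\eta+\epsilon\mathcal D$ and $\mathcal D\xi=\kappa$. If $X$ depends on $x$, then
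$$\mathcal D(\Phi[X])=(\mathcal D\Phi)[X]+\Phi[v\cdot\nabla X],$$
and the first term is linear in $H$.

### 2.1.3 Decomposition and Modification

Put $q=K\Phi$, and extend it by $q(\eta)=q(0)$ for $\eta<0$. Integrating (2.2) along characteristics gives $\Phi=\Phi^r+\Phi^s$, where
$$\Phi^r=\int_0^\infty\mathrm e^{-\nu t}q(\eta-\xi t,v)\,dt,\qquad\Phi^s=\mathbf 1_+J\,\mathrm e^{-\nu\eta/\xi},\qquad J(n,v)=\Lambda-M-\nu^{-1}q(0,v).$$
We keep the regular part $\Phi^r$. In the singular part $\Phi^s$, we replace the flat flight time $\eta/\xi$ by the true one,
$$\tau(x,v)=\inf\{t>0:x-\epsilon tv\notin\Omega\}.$$
That is, we set
$$\Phi^\epsilon[X]=\Phi^r[X]+J\big(n(x-\epsilon\tau v),v\big)[X]\,\mathrm e^{-\nu\tau},\qquad Z=\Phi^\epsilon-\Phi.$$
A variable $X$ is always evaluated at the point $x$. Put
$$\varrho=\eta+|\xi|,\qquad\mathfrak a=\mathrm e^{-c\eta}\eta^{-1/3}|\xi|^{-1/4},\qquad\mathfrak b=\mathrm e^{-c\eta}\varrho^{-1}\le\mathrm e^{-c\eta}\eta^{-1/3}|\xi|^{-2/3}.$$

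**Lemma 2.2.** *For constant $X$ with $|X|\le1$, the following hold in the collar.*

1. *$\Phi,\Phi^\epsilon\prec\mathrm e^{-c\eta}$, $\ J,\nabla_vJ,\nabla_nJ\prec1$, and $\mathcal D\Phi^r\prec\mathfrak a$. Moreover $\mathcal D\Phi-\kappa\nu\eta\xi^{-2}\Phi^s\prec\mathfrak a$ and $\eta\xi^{-2}\Phi^s\prec\mathbf 1_+\mathfrak b$.*
2. *$Z\prec\mathrm e^{-c\eta}\frac\epsilon{\epsilon+\varrho}\le\epsilon\mathfrak b$. For $\xi<0$, $Z\prec\mathrm e^{-c\eta}\big(\frac\epsilon{\epsilon+\varrho}\big)^3$. On $\gamma_-$, $Z=0$.*
3. *At $x=y+\epsilon\eta n$, with $y$, $\eta>0$ and $v$ fixed and $\xi\ne0$, the quotient $Z/\epsilon$ converges as $\epsilon\to0$. The limit is bilinear in $(H(y),X)$, with coefficients depending only on $(\eta,n,v)$.*

The proof is in Chapter 4. For constant $X$, the operator $\epsilon v\cdot\nabla+\nu$ annihilates the corrected singular part and maps $\Phi^r$ to $K\Phi+\epsilon\mathcal D\Phi^r$. By (1.12), $KZ\prec\epsilon\mathrm e^{-c\eta}\eta^{-1/3}$. Hence, for smooth $X(x)$ supported in the collar,
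$$\mathcal L(\Phi[X])=\epsilon\mathcal D(\Phi[X])\prec\epsilon(\mathfrak a+\mathbf 1_+\mathfrak b)|X|+\epsilon\mathrm e^{-c\eta}|\nabla X|,\tag{2.4}$$
$$\mathcal L(\Phi^\epsilon[X])=\epsilon(\mathcal D\Phi^r)[X]-KZ[X]+\epsilon\Phi^\epsilon[v\cdot\nabla X]\prec\epsilon\mathfrak a|X|+\epsilon\mathrm e^{-c\eta}|\nabla X|.\tag{2.5}$$
The correction removes $\mathfrak b$, which is not square integrable.

We record the elementary bounds
$$\begin{gathered}\int\nu^{-4}(\mathfrak a+\mathfrak b)\,dv\lesssim\mathrm e^{-c\eta}\eta^{-1/3},\qquad\int\nu^{-4}\mathfrak a(\mathfrak a+\mathfrak b)\,dv\lesssim\mathrm e^{-c\eta}\eta^{-2/3},\\ \int_0^\infty\!\!\int\nu^{-4}\mathfrak b\Big(\frac\epsilon{\epsilon+\varrho}\Big)^3dv\,d\eta\lesssim\epsilon.\end{gathered}\tag{2.6}$$
Part 2 of the lemma also gives
$$\langle|\xi\,Z[X]\,\varphi|\rangle\lesssim\epsilon^2|X|\quad\text{on }\partial\Omega,\text{ for }\varphi\prec1.\tag{2.7}$$

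### 2.1.4 Matching Procedure

**Step 1: Orders zero and one.** Define $(u_j,p_j,\theta_j)$ for $j=0,1$ by (1.2) and (1.4). The boundary velocities are tangential, so these problems have smooth solutions.

**Step 2: Second-order slip.** Fix $y\in\partial\Omega$, and let $\sigma_y(\eta,v)$ be $\mathcal D(\Phi[X_0])$ evaluated at $x=y$. For $w\perp n$ and $s\in\mathbb R$, put $Y=(\frac12(w\otimes n+n\otimes w),sn)$ and
$$\Psi_{w,s}=\eta(w\cdot v+se)+\mathbf u[Y]\cdot v+\vartheta[Y]e-\Lambda[Y]+\Phi[Y].$$
By (2.4) and (2.6), the functional
$$\mathcal I(\Psi)=\int_0^\infty[\sigma_y,\Psi]\,d\eta+\langle\xi\,T^2f_0(y)\,\check\Psi(0)\rangle$$
converges absolutely for $\Psi\prec1+\eta$. We define $\bar u$ and $\bar\theta$ by
$$\bar u\cdot n=-\mathcal I(1),\qquad\gamma_1\bar u\cdot w-\gamma_2\bar\theta s=\mathcal I(\Psi_{w,s})\quad\text{for all }w,s.\tag{2.8}$$
Formally, (2.8) is the solvability condition of Sone's second-order Knudsen layer problem; compare [17]. We do not need to solve that problem.

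Put $\bar N=\bar u\cdot v+\bar\theta e$. Then $\langle\xi\bar N\rangle=\bar u\cdot n$. In $\langle\xi\bar N\check\Psi_{w,s}(0)\rangle$ only the term $\Lambda[Y]$ contributes, and it gives $-\gamma_1\bar u\cdot w+\gamma_2\bar\theta s$. Using (1.10) and (2.3), we obtain
$$\int_0^\infty[\sigma_y,\Psi]\,d\eta+\big\langle\mathbf 1_+\xi\,\mathcal B(\bar N+T^2f_0)\,\check\Psi(0)\big\rangle=0\quad\text{for }\Psi=\Psi_{w,s}+\mathrm{const}.\tag{2.9}$$

**Step 3: Form of the slip.** The vector $\int_0^\infty\langle v\Phi[X]\rangle\,d\eta$ is tangential and equivariant, so it can be written as $-(b_1Dn+b_2G)_\parallel$. For $X=X_0$ its divergence is $\mathcal I(1)$. This gives $\bar u\cdot n$ as in (1.5). In particular $\int_{\partial\Omega}\bar u\cdot n=0$, so $(u_2,p_2,\theta_2)$ exists.

The pair $(\bar u_\parallel,\bar\theta)$ is the sum of a linear function of $(\nabla^2u_0,\nabla^2\theta_0)$ and a bilinear function of $(H,X_0)$. Both are equivariant under the group $O(2)$ that fixes $n$, so they are combinations of contractions of tangential indices. We remove redundant contractions using $\nabla\nabla\cdot u_0=0$, $\Delta\theta_0=0$, $\operatorname{tr}D_0=0$ and $Hn=0$. The terms listed in (1.5) remain.

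## 2.2 Remainder Estimate

Define
$$\mathcal E(f,h)=\int_\Omega[\mathcal Lf,h]\,dx+\epsilon\int_{\partial\Omega}\langle\mathbf 1_+\xi\,(\mathcal Bf)\,\check h\rangle.$$

**Lemma 2.3 (Green's Identity).** *For $f,h\in\mathcal W$,*
$$\epsilon\int_\Omega\langle f\,v\cdot\nabla h\rangle=\int_\Omega\langle(Lf-\mathcal Lf)h\rangle-\epsilon\int_{\partial\Omega}\langle\xi fh\rangle,\tag{2.10}$$
*and $\mathcal E(f,h)=\mathcal E(h,f)$. The same holds if $f,h\prec1$ and $v\cdot\nabla f,\,v\cdot\nabla h\prec C(\epsilon)(1+\mathfrak a+\mathfrak b)$, where $\mathfrak a,\mathfrak b$ are taken to be zero outside the collar.*

*Proof.* In both cases $f$ and $h$ are absolutely continuous on almost every segment in $\Omega$. Integration by parts along these segments gives (2.10). Replacing $h$ by $\check h$ gives
$$\int_\Omega\big([\mathcal Lf,h]-[f,\mathcal Lh]\big)=-\epsilon\int_{\partial\Omega}\langle\xi f\check h\rangle.$$
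The symmetry of $\mathcal E$ now follows from (1.10). ∎

**Theorem 2.4.** *If $R\in\mathcal W$ and $\int_\Omega p_R=0$, then*
$$\|R^\perp\|_\nu+\|p_R\|+\|\omega R\|+\epsilon^{1/2}|R|_\gamma\lesssim\mathcal N:=\|\omega^{-1}\mathcal LR\|+\epsilon^{1/2}|\mathcal BR|_{\gamma_-}.$$

*Proof.* Put $S=\mathcal LR$ and $\mathcal Q=\|R^\perp\|_\nu+\epsilon^{1/2}|R-P_\gamma R|_\gamma$.

**Step 1: Velocity and temperature.** Let $m^2=\|\omega u_R\|^2+\|\omega\theta_R\|^2$. Solve, with zero boundary values,
$$\Delta w+\tfrac13\nabla\nabla\cdot w=\omega^2u_R,\qquad\tfrac52\Delta z=\omega^2\theta_R.$$
Then $\|(w,z)\|_{H^2}\lesssim m$. Since $\omega\le\epsilon/d$, the energy identity and Hardy's inequality give $\|\nabla(w,z)\|\lesssim\epsilon m$. The multiplicative trace inequality then gives $\|\nabla(w,z)\|_{L^2(\partial\Omega)}\lesssim\epsilon^{1/2}m$.

Take $h=A:\nabla w+B\cdot\nabla z$ in (2.10). Gaussian moments give $\int_\Omega\langle PR\;v\cdot\nabla h\rangle=m^2$. They also give $\langle\xi h\rangle=0$, so $R$ may be replaced by $R-P_\gamma R$ in the boundary term. Hence $\epsilon m^2\lesssim\epsilon m(\mathcal Q+\mathcal N)$.

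**Step 2: Pressure.** Choose $w\in H_0^1$ with $\nabla\cdot w=p_R$ and $\|w\|_{H^1}\lesssim\|p_R\|$. Take $h=w\cdot v$ in (2.10). Then
$$\epsilon\|p_R\|^2\lesssim\epsilon\|R^\perp\|\,\|\nabla w\|+\|dS\|\,\|w/d\|\lesssim\epsilon(\mathcal Q+\mathcal N)\|p_R\|.$$
Together with Step 1, this gives $\|p_R\|+\|\omega R\|\lesssim\mathcal Q+\mathcal N$.

**Step 3: Trace.** The function $\beta=\omega^2\nu^{-2}v\cdot\nabla d$ satisfies $\nu|\beta|+|\epsilon v\cdot\nabla\beta|\lesssim\omega^2$. Multiplying $\mathcal LR=S$ by $\beta R$ and integrating gives
$$\epsilon\int_{\partial\Omega}\langle\xi^2\nu^{-2}R^2\rangle\lesssim\|\omega R\|^2+\|S\|^2.$$
Also $|P_\gamma R|^2\lesssim\langle\xi^2\nu^{-2}R^2\rangle+\langle|\xi|(R-P_\gamma R)^2\rangle$. Thus $\epsilon^{1/2}|R|_\gamma\lesssim\mathcal Q+\mathcal N$.

**Step 4: Energy estimate.** On $\partial\Omega$,
$$\langle\xi R^2\rangle=2P_\gamma R\,\langle\mathbf 1_+\xi\,\mathcal BR\rangle+\langle\mathbf 1_+\xi(\mathcal BR)^2\rangle-\langle\mathbf 1_-|\xi|(R-P_\gamma R)^2\rangle.$$
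Multiplying the equation by $R$ and using the previous steps, we find
$$\mathcal Q^2\lesssim\epsilon|\mathcal BR|_{\gamma_-}^2+\epsilon|\mathcal BR|_{\gamma_-}|R|_\gamma+\|\omega^{-1}S\|\,\|\omega R\|\lesssim\mathcal N(\mathcal Q+\mathcal N).$$
Hence $\mathcal Q\lesssim\mathcal N$. ∎

## 2.3 Slip Limit

### 2.3.1 Analysis of the Remainder

Let $(u^\epsilon,p^\epsilon,\theta^\epsilon)=\sum_{j=0}^2\epsilon^j(u_j,p_j,\theta_j)$, with gradient pair $X^\epsilon$. Put
$$f_\flat=\mathcal H[u^\epsilon,p^\epsilon,\theta^\epsilon]+\epsilon\Phi[\zeta X^\epsilon],\qquad f_a=f_\flat+\epsilon Z[\zeta X^\epsilon],\qquad R=f^\epsilon-f_a.$$
We fix the constant in $f^\epsilon$ by requiring $\int_\Omega p_R=0$. By (1.4) and (2.3),
$$\mathcal Bf_\flat-g-\epsilon^2\mathcal B(\bar N+T^2f_0)\prec\epsilon^3.\tag{2.11}$$
Lemma 2.1, (2.5) and (2.7) give
$$\mathcal LR\prec\epsilon^2\mathfrak a+\epsilon^6,\qquad\mathcal BR\prec\epsilon^2,\tag{2.12}$$
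where the term $\mathfrak a$ is present only in the collar. There $dx=\epsilon(1+O(\epsilon\eta))\,d\eta\,dy$. Hence Theorem 2.4 and (2.6) yield
$$\|\omega^{-1}\mathcal LR\|+\|R^\perp\|_\nu+\|p_R\|+\|\omega R\|+\epsilon^{1/2}|R|_\gamma\lesssim\epsilon^{5/2}.\tag{2.13}$$
This estimate does not use (2.8), and it gives only $\|R\|\lesssim\epsilon^{3/2}$.

### 2.3.2 Analysis of the Dual Expansion

Let $U,\Pi,\Theta,U_1,\Theta_1$ be smooth on $\overline\Omega$, with $\nabla\cdot U=0$. Let $Y$ be the gradient pair of $(U,\Theta)$, and assume
$$(U,\Theta)=0,\qquad(U_1,\Theta_1)=(\mathbf u[Y],\vartheta[Y])\quad\text{on }\partial\Omega.\tag{2.14}$$
Put $V=(\nabla U,\nabla\Theta,\Pi,U_1,\Theta_1)$ and
$$\mathcal M=\|V\|_{H^1}+\epsilon^{-1/2}\|\omega\nabla V\|,\qquad\psi_1=\Pi+U_1\cdot v+\Theta_1e-\Lambda[Y],\qquad W=(v\cdot\nabla\psi_1)^\perp.$$

**Theorem 2.5.** *With a constant independent of these fields,*
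$$\Big|\int_\Omega\Big(p_R\nabla\cdot U_1+u_R\cdot(\gamma_1\Delta U-\nabla\Pi)-\gamma_2\theta_R\Delta\Theta+[W,R]\Big)\Big|\lesssim\epsilon^3\mathcal M.\tag{2.15}$$

*Proof.* Put
$$\psi_\flat=U\cdot v+\Theta e+\epsilon\psi_1+\epsilon\Phi[\zeta Y],\qquad\psi=\psi_\flat+\epsilon Z[\zeta Y].$$
Then $\mathcal B\psi_\flat=0$ by (2.3), and
$$\mathcal L\psi_\flat=\epsilon^2v\cdot\nabla\psi_1+\epsilon\mathcal L(\Phi[\zeta Y]),\qquad\mathcal L\psi=\epsilon^2v\cdot\nabla\psi_1+\epsilon\mathcal L(\Phi^\epsilon[\zeta Y]).$$

**Step 1: Reduction.** By (2.1), the integral in (2.15) equals $\int_\Omega[v\cdot\nabla\psi_1,R]$. By (2.5), (2.7) and (1.9),
$$\|\omega^{-1}\epsilon\mathcal L(\Phi^\epsilon[\zeta Y])\|+\epsilon^{1/2}|\mathcal B\psi|_{\gamma_-}\lesssim\epsilon^{5/2}\mathcal M.$$
With (2.13), this gives $\mathcal E(\psi,R)=\epsilon^2\int_\Omega[v\cdot\nabla\psi_1,R]+O(\epsilon^5\mathcal M)$. On the other hand, Lemma 2.3 gives
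$$\mathcal E(\psi,R)=\mathcal E(R,\psi)=\epsilon\,\mathcal E(R,Z[\zeta Y])-\epsilon\,\mathcal E(\psi_\flat,Z[\zeta X^\epsilon])+\mathcal E(f^\epsilon-f_\flat,\psi_\flat).$$
We show that each of the three terms is $O(\epsilon^5\mathcal M)$.

**Step 2: The terms containing $Z$.** Use (2.12), the bound $Z\prec\epsilon\mathfrak b$, (2.6), (2.7) and (1.9). They give $|\mathcal E(R,Z[\zeta Y])|\lesssim\epsilon^4\|V\|_{H^1}$.

The second term has no boundary part, and (2.4) gives
$$\mathcal L\psi_\flat\prec\epsilon^2\big((\mathfrak a+\mathbf 1_+\mathfrak b)|V|+|\nabla V|\big).$$
The pairing $[\cdot,\cdot]$ reverses velocities, so $\mathbf 1_+\mathfrak b$ meets $Z$ only on $\{\xi<0\}$. There the cubic bound of Lemma 2.2 applies. The three estimates in (2.6) therefore give
$$|\mathcal E(\psi_\flat,Z[\zeta X^\epsilon])|\lesssim\epsilon^4\|V\|_{H^1}+\epsilon^3\int_\Omega\mathrm e^{-c\eta}\eta^{-1/3}|\nabla V|\,dx\lesssim\epsilon^4\mathcal M.$$

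**Step 3: The flat term.** For $y\in\partial\Omega$ put
$$\Psi_y=\eta\big(\partial_nU(y)\cdot v+\partial_n\Theta(y)e\big)+\psi_1(y)+\Phi[Y(y)].$$
On $\partial\Omega$ the tangential derivatives of $U$ and $\Theta$ vanish, and $n\cdot\partial_nU=\nabla\cdot U=0$. Hence $\Psi_y=\Psi_{w,s}+\Pi(y)$, with $w=\partial_nU(y)$ and $s=\partial_n\Theta(y)$.

At $x=y+dn$, Taylor's formula gives
$$\psi_\flat-\epsilon\Psi_y\prec(\epsilon+d)\Big(\int_0^d|\nabla V(y+tn)|\,dt+d\,|V(y)|\Big).$$
By Cauchy–Schwarz, the right side is $O(\epsilon^2(1+\eta)^{5/2}\mathcal M)$ in $L^2(\partial\Omega)$. Since $n(x)=n(y)$, and $H$ and $X_j$ are smooth, we also have in the collar
$$\mathcal Lf_\flat-\epsilon^2\sigma_y\prec\epsilon^3(1+\eta)(\mathfrak a+\mathfrak b)+\epsilon^6.$$
Outside the collar, $\mathcal Lf_\flat\prec\epsilon^6$. On $\partial\Omega$, $\psi_\flat=\epsilon\Psi_y(0)$. Inserting these bounds and (2.11), and using (2.6), we get
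$$\mathcal E(f^\epsilon-f_\flat,\psi_\flat)=-\epsilon^4\int_{\partial\Omega}\Big(\int_0^\infty[\sigma_y,\Psi_y]\,d\eta+\big\langle\mathbf 1_+\xi\,\mathcal B(\bar N+T^2f_0)\check\Psi_y(0)\big\rangle\Big)dy+O(\epsilon^5\mathcal M).$$
The integrand vanishes by (2.9). ∎

### 2.3.3 Proof of Theorem 1.1

**Step 1: Choice of the dual fields.** Let $F=(F_1,F_2,F_3)\in C_c^\infty(\Omega;\mathbb R\times\mathbb R^3\times\mathbb R)$. With the boundary values (2.14), solve
$$\gamma_1\Delta U-\nabla\Pi=F_2,\qquad\nabla\cdot U=0,\qquad\int_\Omega\Pi=0,\qquad-\gamma_2\Delta\Theta=F_3.$$
Let $\Theta_1$ be harmonic. Let $U_1$ solve the unforced Stokes system with $\nabla\cdot U_1=F_1-|\Omega|^{-1}\int_\Omega F_1$; this is possible because $\mathbf u[Y]$ is tangential. Then $\|V\|_{H^1}\lesssim\|F\|$, and (2.15) gives
$$\Big|\int_\Omega(p_RF_1+u_R\cdot F_2+\theta_RF_3)\Big|\lesssim\epsilon^3\mathcal M+\Big|\int_\Omega[W,R]\Big|.\tag{2.16}$$

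**Step 2: Global estimate.** We have $\mathcal M\lesssim\epsilon^{-1/2}\|F\|$ and $|\int_\Omega[W,R]|\lesssim\|F\|\,\|R^\perp\|$. So (2.13) and (2.16) give
$$\|R\|_\nu\lesssim\epsilon^{5/2}.\tag{2.17}$$
By Lemma 2.2, $\|\epsilon Z[\zeta X_0]\|\lesssim\epsilon^{5/2}|\ln\epsilon|^{1/2}$. All other terms of $f_a$ that are omitted in (1.7) have norm $O(\epsilon^{5/2})$. This proves (1.7).

**Step 3: Interior estimate of $R^\perp$.** Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\overline{\Omega'}$. On its support, $\mathcal LR\prec\epsilon^6$. Multiplying the equation by $\chi^2R$ and using (2.17) gives
$$\|\chi R^\perp\|_\nu^2\lesssim\epsilon\|R\|_\nu^2+\epsilon^6\|R\|\lesssim\epsilon^6.\tag{2.18}$$

**Step 4: Interior estimate of $PR$.** Now let $F$ be supported in $\Omega'$. Local elliptic regularity gives $\|(1-\chi)\nabla V\|_{H^1}\lesssim\|F\|$. Since $\omega\lesssim\epsilon$ on the support of $\chi$, (1.9) gives $\mathcal M\lesssim\|F\|$. By (2.18), $|\int_\Omega[\chi W,R]|\lesssim\epsilon^3\|F\|$.

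For the remaining part, take $h=(1-\chi)L^{-1}\check W$ in (2.10). Using (1.9), (2.13) and (2.17), we obtain
$$\Big|\int_\Omega[(1-\chi)W,R]\Big|\le\|\omega^{-1}\mathcal LR\|\,\|\omega h\|+\epsilon\|R\|\,\|v\cdot\nabla h\|+\epsilon|R|_\gamma|h|_\gamma\lesssim\epsilon^3\|F\|.$$
Thus (2.16) and (2.18) give $R=O(\epsilon^3)$ in $L^2(\Omega'\times\mathbb R^3;\mu)$. On $\Omega'$ we have $f_a-f_0-\epsilon f_1-\epsilon^2f_2\prec\epsilon^3$. This proves (1.6). ∎

# 3 Third Order between Concentric Spheres

In this chapter, *universal* means independent of $\epsilon$, $r_1$, $r_2$ and of the sphere under consideration.

## 3.1 Asymptotic Expansions

Let $\Gamma_i=\{|x|=r_i\}$, $k_1=1/r_1$ and $k_2=-1/r_2$. The middle sphere divides $\Omega$ into shells $\Omega_1$ and $\Omega_2$, and we take $\zeta$ to vanish near it.

Let $\theta=1/|x|$ and $X=(0,\nabla\theta)$. By linearity, the left side of (1.8) does not depend on the wall temperatures. We may therefore take $\theta_w=\theta-\epsilon\beta_1\partial_n\theta$, which gives
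$$\Delta_w=r_1^{-1}-r_2^{-1}+\epsilon\beta_1(k_1^2+k_2^2).\tag{3.1}$$
Put
$$f_\flat=\mathcal H[0,0,\theta]+\epsilon\Phi[\zeta X],\qquad f_a=f_\flat+\epsilon Z[\zeta X],\qquad R=f^\epsilon-f_a,$$
normalized by $\int_\Omega p_R=0$. Then (2.12) and (2.13) hold as before. By uniqueness, $R$ is $O(3)$-invariant.

In $\Omega_i$, write $k=k_i$, $\delta=\epsilon k$ and $\ell=-\epsilon k|k|$. Use the distance to $\Gamma_i$ to define $\eta$ and $n$. Then
$$\theta=\frac{|k|}{1+\delta\eta},\qquad H=\frac{k\,(I-n\otimes n)}{1+\delta\eta}.$$
Let $\Phi_*$, $\Phi^s_*$ and $J_*$ denote $\Phi$, $\Phi^s$ and $J$ for the pair $(0,n)$. Define $\Psi^\delta,Z^\delta,\rho^\delta$ by
$$f_\flat-\theta_we=\ell\Psi^\delta,\qquad\epsilon Z[\zeta X]=\ell Z^\delta,\qquad R=\ell\delta\rho^\delta.$$
The tensor $\nabla^j\theta$ is $|k|k^j(1+\delta\eta)^{-j-1}$ times a universal tensor in $n$. Therefore
$$\Psi^\delta=\Big(\frac\eta{1+\delta\eta}+\beta_1\Big)e+\frac{\zeta\Phi_*-\hat B\cdot n}{(1+\delta\eta)^2}+\sum_{j=2}^5\frac{\delta^{j-1}w_j}{(1+\delta\eta)^{j+1}},\tag{3.2}$$
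with universal $w_j\prec1$. On invariant functions,
$$\mathcal L=\xi\partial_\eta+L+\frac{\delta}{1+\delta\eta}\mathcal D_*,\qquad\mathcal D_*=(|v|^2n-\xi v)\cdot\nabla_v.$$
Define
$$\mathcal E^\delta(f,h)=\int[\mathcal Lf,h](1+\delta\eta)^2d\eta+\langle\mathbf 1_+\xi\,(\mathcal Bf)\check h\rangle\big|_{\eta=0},$$
where the integral runs over the range of $\eta$ in $\Omega_i$.

**Lemma 3.1.** *With $E_i=\mathcal E^\delta(\Psi^\delta+Z^\delta,\ \Psi^\delta+Z^\delta+\delta\rho^\delta)$, we have*
$$Q^\epsilon\Delta_w=4\pi\gamma_2\epsilon\Delta_w+4\pi\epsilon^2(k_1^2E_1+k_2^2E_2).\tag{3.3}$$

*Proof.* By (1.10) and the identity $\mathcal E(f^\epsilon,R)=\mathcal E(R,f^\epsilon)$,
$$\epsilon\int_{\partial\Omega}\theta_w\langle\xi eR\rangle=\int_\Omega[\mathcal Lf_a,f^\epsilon]+\epsilon\int_{\partial\Omega}\big\langle\mathbf 1_+\xi\,\mathcal B(f_a-\theta_we)\,(\check f^\epsilon-\theta_we)\big\rangle.$$
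By Lemma 2.1, the heat flow of $f_a$ through the middle sphere is $4\pi\gamma_2\epsilon$. The divergence theorem in each $\Omega_i$ gives
$$\epsilon\int_{\partial\Omega}\theta_w\langle\xi ef_a\rangle=4\pi\gamma_2\epsilon^2\Delta_w-\sum_i\int_{\Omega_i}[\mathcal Lf_a,\theta_w(r_i)e].$$
The two left sides add up to $\epsilon Q^\epsilon\Delta_w$. Passing to the variable $\eta$ produces the factor $4\pi k^{-2}\epsilon\ell^2=4\pi\epsilon^3k^2$. This gives (3.3). ∎

## 3.2 Proof of Theorem 1.3

By Lemma 2.3,
$$E_i=\mathcal E^\delta(\Psi^\delta,\Psi^\delta)+\mathcal E^\delta(\Psi^\delta+Z^\delta,Z^\delta)+\delta\,\mathcal E^\delta(\Psi^\delta+Z^\delta,\rho^\delta)+\mathcal E^\delta(\Psi^\delta,Z^\delta).\tag{3.4}$$
Below, $C_1,\dots,C_5$ are universal constants. The effect of the cutoff $\zeta$ is exponentially small.

**Step 1: The flat term.** By Lemma 2.1, (2.3) and (3.2),
$$\mathcal L\Psi^\delta-\delta(1+\delta\eta)^{-3}(\mathcal D_*-2\xi)\Phi_*\prec|\delta|^5,\qquad\mathcal B\Psi^\delta=\sum_{j=2}^5\delta^{j-1}\mathcal Bw_j.\tag{3.5}$$
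Expanding the powers of $1+\delta\eta$ and using (2.6), we find
$$\mathcal E^\delta(\Psi^\delta,\Psi^\delta)=C_1\delta+C_2\delta^2+O(|\delta|^3).$$

**Step 2: The corrected residual.** By Lemma 2.2, $Z^\delta/\delta\prec\mathfrak b$, and $Z^\delta/\delta$ converges almost everywhere to a universal limit. By (2.5) and dominated convergence, $\delta^{-1}\mathcal L(\Psi^\delta+Z^\delta)$ is $\prec\mathfrak a+\delta^4$ and converges to a universal function $\sigma_0$. This convergence holds almost everywhere, and also in $L^2$ after multiplication by $1+\eta$. By (2.7), $\delta^{-1}\mathcal B(\Psi^\delta+Z^\delta)\to\mathcal Bw_2$.

Since $\nu^{-4}\mathfrak a\mathfrak b$ is integrable, the second term of (3.4) is $C_3\delta^2+o(\delta^2)$.

**Step 3: The remainder.** By (2.13), the functions $\nu^{1/2}(\rho^\delta)^\perp$, $p_{\rho^\delta}$ and $\omega\rho^\delta$ are bounded in $L^2(d\eta\,\mu\,dv)$. The trace of $\rho^\delta$ is bounded in $L^2(|\xi|\mu\,dv)$. Every weak limit $\rho$ obeys the same bounds and solves
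$$\xi\partial_\eta\rho+L\rho=-\sigma_0,\qquad\mathcal B\rho=-\mathcal Bw_2.$$

This problem has at most one such solution. Indeed, let $\rho$ be the difference of two of them. Then $\langle\xi\rho\rangle=0$, so
$$|\langle\xi\rho^2\rangle|\lesssim\langle\nu|\rho^\perp|^2\rangle^{1/2}\langle\nu\rho^2\rangle^{1/2},$$
and $\omega\langle\xi\rho^2\rangle$ is integrable in $\eta$. The function $\langle\xi\rho^2\rangle$ is nonpositive at $\eta=0$ and has derivative $-2\langle\rho L\rho\rangle\le0$. Since $\omega$ is not integrable, this function vanishes identically. Hence $\rho^\perp=0$ and $\partial_\eta\rho=0$. The boundary condition makes $\rho$ constant, and $p_\rho\in L^2$ gives $\rho=0$.

So $\rho^\delta$ and its trace converge weakly to universal limits. By the strong convergence in Step 2, the third term of (3.4) is $C_4\delta^2+o(\delta^2)$.

**Step 4: Short chords.** The boundary part of $\mathcal E^\delta(\Psi^\delta,Z^\delta)$ is $O(|\delta|^3)$ by (2.7). By Lemma 2.2,
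$$(\mathcal D_*-2\xi)\Phi_*=\sigma'+\sigma'',\qquad\sigma'\prec\mathfrak a,\qquad\sigma''=|v_\parallel|^2\nu\eta\xi^{-2}\Phi_*^s.$$
As in Step 2, $\sigma'$ contributes $C_5\delta^2+o(\delta^2)$. The function $\sigma''$ lives on $\{\xi>0\}$, so it is paired with the values of $Z^\delta$ on $\{\xi<0\}$.

Near $\Gamma_1$, a backward ray with $\xi<0$ must cross the whole shell before it meets the boundary. The contribution of $\sigma''$ is then exponentially small.

Near $\Gamma_2$, substitute $\eta=|\delta|s$ and $\xi=|\delta|z$. Then $Z^\delta(\eta,-v)$ tends to $J_*(-v_\parallel)\mathrm e^{-\nu\tau}$, where $\tau>0$ solves
$$s+z\tau=\tfrac12|v_\parallel|^2\tau^2.$$
By Lemma 2.2, the integrand is dominated by $C(1+|v_\parallel|)^{-4}(s+z)^{-1}(1+s+z)^{-3}$. To compute the limit, put $s=zt$. For fixed $t$ we then have $z=|v_\parallel|^2\tau^2/(2(t+\tau))$, and integration by parts in $\tau$ gives
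$$\iint\frac{\nu s}{z^2}\mathrm e^{-\nu s/z-\nu\tau}\,ds\,dz=\frac{\nu^2|v_\parallel|^2}2\iint\frac{t\tau^2}{t+\tau}\mathrm e^{-\nu(t+\tau)}\,dt\,d\tau=\frac{|v_\parallel|^2}{4\nu^2}.$$
The function $J_*$ is radial on the plane $\{\xi=0\}$. Hence near $\Gamma_2$, where $\delta<0$, the contribution of $\sigma''$ is
$$\tfrac14\delta|\delta|\,I_*+o(\delta^2)=-\tfrac14\delta^2I_*+o(\delta^2),\qquad I_*=\int_{\{\xi=0\}}|v|^4\nu^{-2}J_*^2\,\mu\,dv_\parallel.$$

**Step 5: Synthesis.** Put $C_0=C_2+C_3+C_4+C_5$. We have shown
$$E_i=C_1\epsilon k_i+\big(C_0-\tfrac14I_*\mathbf 1_{\{i=2\}}\big)\epsilon^2k_i^2+o(\epsilon^2).$$
By (3.3),
$$\frac{4\pi\gamma_2\epsilon\Delta_w}{Q^\epsilon}=\Delta_w-\frac\epsilon{\gamma_2}(k_1^2E_1+k_2^2E_2)+O(\epsilon^4).$$
With (3.1), this is (1.8) with
$$\lambda_1=\beta_1,\qquad\lambda_2=-C_1/\gamma_2,\qquad\lambda_3=-C_0/\gamma_2,\qquad\lambda_*=I_*/(4\gamma_2).$$
Theorem 4.3 shows that $I_*>0$. ∎

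# 4 Milne Problem and Geometric Correction

## 4.1 Well-Posedness and Decay

**Theorem 4.1 (Bardos, Caflisch and Nicolaenko [1]).** *Let $\varphi$ satisfy $\langle\mathbf 1_+\nu\varphi^2\rangle<\infty$. For some $c>0$, there is a unique pair $(\Phi,M)$ with $\mathrm e^{c\eta}\nu^{1/2}\Phi\in L^2(d\eta\,\mu\,dv)$ and $M\in\ker L$ such that*
$$\xi\partial_\eta\Phi+L\Phi=0\ \ (\eta>0),\qquad\Phi(0)+M=\varphi\ \ (\xi>0),\qquad\langle\xi M\rangle=0.$$

**Lemma 4.2.** *For $\varphi=\Lambda[X]$ with $|X|\le1$, the solution and $q=K\Phi$ satisfy*
$$\Phi,\ q,\ \nabla_vq\prec\mathrm e^{-c\eta},\qquad q(\eta+s)-q(\eta)\prec s^{3/4}\mathrm e^{-c\eta}\quad(s>0).$$

*Proof.* Choose $c$ so small that $4c|\xi|\le\nu$. Along characteristics,
$$\Phi=\mathbf 1_+(\Lambda-M)\mathrm e^{-\nu\eta/\xi}+\int_{\{s>0,\ (\eta-s)\xi>0\}}|\xi|^{-1}\mathrm e^{-\nu|\eta-s|/|\xi|}q(s,v)\,ds.\tag{4.1}$$
By (1.11) and Cauchy–Schwarz in $s$, we get $|\Phi|\lesssim\mu^{-1/2}\mathrm e^{-c\eta}(1+|\xi|^{-1/2})$. Then (1.12) gives $|q|\lesssim\mu^{-1/2}\mathrm e^{-c\eta}$. Each further use of (4.1) and (1.12) gains a factor $\nu^{-1}$. Thus $\Phi,q\prec\mathrm e^{-c\eta}$, and (1.11) bounds $\nabla_vq$.

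The equation now gives $\xi\partial_\eta\Phi\prec\mathrm e^{-c\eta}$. Hence
$$\Phi(\eta+s)-\Phi(\eta)\prec\mathrm e^{-c\eta}\min\{1,s/|\xi|\}\le\mathrm e^{-c\eta}s^{3/4}|\xi|^{-3/4}.$$
Applying (1.12) once more finishes the proof. ∎

## 4.2 Regularity

*Proof of Lemma 2.2.*

**Step 1: The flat layer.** Lemma 4.2 gives $J,\nabla_vJ\prec1$. Write
$$\Phi^r=\frac{q(\eta,v)}\nu+\int_0^\infty\frac{\mathrm e^{-\nu s/|\xi|}}{|\xi|}\big(q(\eta-s\operatorname{sgn}\xi,v)-q(\eta,v)\big)\,ds.$$
The difference in the integrand is $\prec s^{3/4}\mathrm e^{cs-c\eta}$. So the integral is $\prec|\xi|^{3/4}\mathrm e^{-c\eta}$, and $\Phi^r$ is continuous across $\xi=0$. The $v$-gradient of the kernel is $O(\xi^{-2}\mathrm e^{-\nu s/(2|\xi|)})$. Therefore
$$\nabla_v\Phi^r\prec\mathrm e^{-c\eta}|\xi|^{-1/4},$$
and this is the weak gradient on all of $\mathbb R^3$.

Near any $n_0$, choose rotations $O$ that depend smoothly on $n$ and satisfy $On_0=n$. Equivariance gives
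$$\Phi^r(\eta,n,v)[X]=\Phi^r(\eta,n_0,O^Tv)[O^TX],$$
and likewise for $J$. Thus $\mathcal D\Phi^r\prec\mathfrak a$ and $\nabla_nJ\prec1$. Finally,
$$\mathcal D\Phi^s=\mathbf 1_+(\mathcal DJ)\mathrm e^{-\nu\eta/\xi}+\kappa\nu\eta\xi^{-2}\Phi^s,$$
and $\varrho\,\eta\xi^{-2}\mathrm e^{-\nu\eta/\xi}\lesssim\mathrm e^{-c\eta}$ for $\xi>0$. Since $\eta\lesssim\nu\tau$, we also have $\Phi^\epsilon\prec\mathrm e^{-c\eta}$. This proves part 1.

**Step 2: The correction for $\xi<0$.** With $\Xi=C\epsilon\nu^2$, Taylor's formula gives
$$|\epsilon^{-1}d(x-\epsilon tv)-\eta+\xi t|\le\Xi t^2.\tag{4.2}$$
For $\xi<0$, taking $t=\tau$ gives $\eta+|\xi|\tau\le\Xi\tau^2$. Hence $\epsilon+\varrho\lesssim\epsilon\nu^2(1+\tau)^2$. Since $Z\prec\mathrm e^{-\nu\tau}$ here, the cubic bound follows.

**Step 3: The correction for $\xi>0$.** Let $\tau_0=\eta/\xi$ and $\tau_*=\min\{\tau,\tau_0\}$. We claim that
$$|\mathrm e^{-\nu\tau}-\mathrm e^{-\nu\tau_0}|\lesssim\mathrm e^{-\nu\tau_*}\min\big\{1,\ \nu\Xi\xi^{-1}(\tau_*+\tau_*^2)\big\}.\tag{4.3}$$
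There are three cases.

- If $\tau\le\tau_0$, then (4.2) gives $\xi(\tau_0-\tau)\le\Xi\tau^2$.
- If $\tau>\tau_0$ and $4\Xi\tau_0\ge\xi$, then the minimum in (4.3) is $\gtrsim1$.
- Otherwise $t=\tau_0+4\Xi\tau_0^2/\xi$ satisfies $t\le2\tau_0$. Then (4.2) gives $d(x-\epsilon tv)\le0$, so $\tau\le t$.

This proves (4.3). In all cases $\eta\lesssim\nu\tau_*$ and $\eta\le\xi\tau_*+\Xi\tau_*^2$. The second bound gives $\epsilon+\varrho\lesssim(\xi+\Xi)(1+\tau_*)^2$. Thus
$$(\epsilon+\varrho)\,|\mathrm e^{-\nu\tau}-\mathrm e^{-\nu\tau_0}|\lesssim\epsilon\nu^3\mathrm e^{-c\eta}.$$
The change of normal in $J$ contributes a term $\prec\epsilon\tau\mathrm e^{-\nu\tau}\lesssim\epsilon\mathrm e^{-2c\eta}$. On $\gamma_-$ we have $\tau=0$, so $Z=0$. This proves part 2.

**Step 4: The limit.** For $\xi<0$, the limit of $Z/\epsilon$ is $0$ by Step 2. For $\xi>0$, one more term in (4.2) gives $\tau=\tau_0+\epsilon\kappa\tau_0^2/(2\xi)+O(\epsilon^2)$. Therefore
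$$Z/\epsilon\to-\Big(\tau_0\,\mathcal DJ+\frac{\nu\kappa\tau_0^2}{2\xi}J\Big)\mathrm e^{-\nu\tau_0}.$$
This proves part 3. ∎

## 4.3 Maximum Principle and the Grazing Jump

The value of $J_*$ on $\{\xi=0\}$ is the jump of $\Phi_*|_{\eta=0}$ across the grazing set. The operator $L$ has no maximum principle, but its gain term dominates at large velocities, and this is enough.

**Theorem 4.3.** *For all large $v$ with $\xi=0$, we have $J_*(v)\le-c|v|^2$.*

*Proof.* Let $F=\eta e-\hat B\cdot n+M[(0,n)]+\Phi_*$. It solves $\xi\partial_\eta F+LF=0$ and vanishes at $\eta=0$ for $\xi>0$. Hence
$$F(\eta,v)=\int_0^{\tau_0}\mathrm e^{-\nu t}KF(\eta-\xi t,v)\,dt,\tag{4.4}$$
where $\tau_0=\eta/\xi$ for $\xi>0$ and $\tau_0=\infty$ for $\xi<0$. The definition of $J$ gives $KF(0,v)=\xi e-\nu J_*$. So it suffices to prove that $KF(0,v)\gtrsim|v|^3$ for large $v\perp n$.

**Step 1: Large velocities.** We have $v'=v''+O(|v_*|)$, where $v''=\frac12(v+|v|\varsigma)$. The ratio $|v''|^2/|v|^2=v''\cdot v/|v|^2$ is uniformly distributed on $[0,1]$. This gives the Povzner-type formulas
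$$K_2|v|=\tfrac43|v|^2+O(\nu),\qquad K_2|v|^2=|v|^3+O(\nu^2),\qquad K_2(|v|\xi)=\tfrac45|v|^2\xi+O(\nu^2).$$
Also $|K_1f|\lesssim\nu\langle f^2\rangle^{1/2}$.

Let $\mathcal C=\{|\xi|\ge|v|/4\}$. The direction of $v''$ has a positive density on the hemisphere centered at $v/|v|$, and $\mathcal C$ occupies three quarters of every hemisphere. Hence, for some $c_0>0$ and all large $v$,
$$K_2(|v|^2\mathbf 1_{\mathcal C})\ge c_0|v|^3.\tag{4.5}$$

**Step 2: Quadratic growth.** The function $G=F-\eta e+\frac52|v|\xi$ is $\prec1$. Its incoming value is $O(\nu^2)$, and Step 1 gives $(\xi\partial_\eta+\nu-K_2)G=O(\nu^2)$. The barrier $\Upsilon=|v|^2-|v|+1\gtrsim\nu^2$ satisfies
$$(\nu-K_2)\Upsilon=-L|v|-K_1\Upsilon=\tfrac13|v|^2+O(\nu).$$
Choose $V_0$ large and then $C$ large, and put $h=\pm G-C\Upsilon$. Then $h\le0$ for $|v|\le V_0$ and on the incoming boundary, and $(\xi\partial_\eta+\nu)h\le K_2h$ for $|v|\ge V_0$.

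Let $m_0=\sup\mu^{1/2}h_+$, which is finite. Integration along characteristics and (1.12) give $m_0\le C'm_0/V_0$, with $C'$ depending only on $L$. Hence $m_0=0$, and
$$F=\eta e+O(\nu^2),\qquad KF=\eta\nu e+O(\nu^3).$$
So there is $\eta_0$ such that $F\ge0$ and $KF\ge|v|^3$ for $\eta\ge\eta_0$ and $|v|\ge3$.

**Step 3: Asymptotic positivity.** Let
$$m=\limsup_{|v|\to\infty}\ \sup_\eta\frac{\max\{-F,0\}}{|v|^2},$$
which is finite by Step 2. Below, $o(1)$ refers to $|v|\to\infty$ and is uniform in $\eta$. By Step 1, $KF\ge-(m+o(1))|v|^3$ for $\eta\le\eta_0$.

A characteristic with $v\in\mathcal C$ spends time at most $4\eta_0/|v|$ in $[0,\eta_0]$. So (4.4) gives
$$F\ge-\big(m(1-\mathrm e^{-4\eta_0})+o(1)\big)|v|^2\quad\text{on }\mathcal C.$$
By (4.5), it follows that $KF\ge-\big(m(1-c_0\mathrm e^{-4\eta_0})+o(1)\big)|v|^3$ in every direction. A second use of (4.4) gives $m\le m(1-c_0\mathrm e^{-4\eta_0})$. Thus $m=0$.

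**Step 4: Synthesis.** For $\xi\le-|v|/4$, the part of (4.4) beyond $\eta_0$ now gives $F(0,v)\ge(\mathrm e^{-4\eta_0}-o(1))|v|^2$. For all other directions, $F(0,v)\ge-o(1)|v|^2$. If $v\perp n$, the two halves of $\mathcal C$ contribute equally to (4.5). Hence
$$KF(0,v)\ge\big(\tfrac12c_0\mathrm e^{-4\eta_0}-o(1)\big)|v|^3,$$
which is the required bound. ∎
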